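\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\gep}{\varepsilon}
\newcommand{\bfe}{\mathbf e}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Sharp quasi-invariance criteria]{Sharp quasi-invariance criteria for subordinators and Dirichlet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

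\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for the quasi-invariance of subordinators under non-linear transformations. We find all the subordinators for which the theorem of von Renesse, Yor and Zambotti on predictable transformations of the jumps holds, and the exact regularity it requires. The densities remain explicit. For these subordinators we then characterize the homeomorphisms $K$ that preserve the measure class by composition: $\log K'$ and $\log (K^{-1})'$ must have finite Dirichlet energy outside sets of small capacity, with one further condition at a fixed starting point. In particular we determine the quasi-invariance groups of the Dirichlet processes on the interval and on the circle.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which transformations of the paths of a subordinator preserve the null sets of its law. We consider transformations acting on each jump, and composition with a homeomorphism. The model examples are the gamma process $\gamma$, which has no drift and L\'evy measure $x^{-1}e^{-x}dx$, and its bridge, the Dirichlet process $D_t=\gamma_t/\gamma_T$, $t\in[0,T]$. Two processes are called locally equivalent if their laws on every interval $[0,T]$ are mutually absolutely continuous.

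Tsilevich, Vershik and Yor \cite{tvy} proved that $\int_0^\cdot a_s\,d\gamma_s$ is locally equivalent to $\gamma$ when $a$ is deterministic and $\log a$ is bounded. Lifshits and Shmileva \cite{ls} found necessary and sufficient conditions on a L\'evy measure for this linear quasi-invariance. See also \cite{il} for completely random measures, \cite{smo} for some non-Poissonian transformations of the gamma measure, and \cite{bgss} for gamma-driven equations. Von Renesse and Sturm \cite{vrs} showed that the Dirichlet process is quasi-invariant under composition with $C^2$-diffeomorphisms.

The result closest to ours is the main theorem of von Renesse, Yor and Zambotti \cite{ryz}. It concerns the class $(\cL)$ of driftless subordinators with a positive L\'evy density $g$ such that $g(x)-g_0/x$ is integrable near $0$ for some $g_0\ge0$. It gives local equivalence, with an explicit density, when the jumps are transformed by predictable, uniformly bi-Lipschitz maps of class $C^{1,\alpha}$. As far as we know, the exact range of validity of these non-linear results had not been determined.

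We replace both hypotheses of \cite{ryz}, on the subordinator and on the regularity, by necessary and sufficient ones. We then find all the homeomorphisms that preserve the measure class by composition. Section \ref{s:dir} treats the Dirichlet processes, and section \ref{s:sde} contains an application to SDEs.

Several of our tools are classical. The Hellinger criterion of Lemma \ref{l:gir} belongs to the theory presented in \cite{js}. Lemma \ref{l:pot} is a form of the link between additive functionals and capacity \cite{fot,bpp,bdk}. Time reversal and local Dirichlet spaces were used to study absolute continuity of symmetric Markov processes in \cite{fitz,cftyz}. The maximal function argument in Lemma \ref{l:star} goes back to Kinnunen \cite{kin}.

\subsection{The main results}

Let $\xi$ be a subordinator with $\xi_0=0$, no drift and L\'evy measure $\nu\ne0$. We assume that it is a L\'evy process for a right-continuous filtration $(\cF_t)$, and we set $\bar\nu(x):=\nu(]x,\infty[)$. We say that $\xi$ is in the class $(\cQ)$ if $\nu(dx)=g(x)\,dx$ with $0<g<\infty$ and
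\begin{equation}\label{Q}
\int_0^1\int_x^{2x}\Big(\sqrt{xg(x)}-\sqrt{yg(y)}\Big)^2\,\frac{dy}y\,\frac{dx}x<\infty .
\end{equation}
This class contains $(\cL)$, see Remark \ref{r:old}. If $g(x)=x^{-1}\log^\beta(1/x)$ near $0$, then \eqref{Q} holds exactly when $\beta<1$.

Let $h(s,x)\in\,]0,\infty[$ be a predictable function, and set $H(s,x):=\int_0^xh(s,y)\,dy$. We assume no continuity or boundedness of $h$, but only that for some constant $\kappa$
\begin{equation}\label{lin}
\kappa^{-1}x\le H(s,x)\le\kappa x,\qquad s,x\ge0 .
\end{equation}
We define
\[
\xi^H_t:=\sum_{s\le t}H(s,\Delta\xi_s),\qquad
J^H_t:=\int_0^tds\int_0^\infty\left(\sqrt{\frac{x\,h(s,x)}{H(s,x)}}-1\right)^2\nu([x,ex])\,\frac{dx}x,
\]
\begin{equation}\label{M}
M^H_t:=\lim_{\gep\searrow0}\ e^{\int_0^t(\bar\nu(\gep)-\bar\nu(H(s,\gep)))\,ds}
\prod_{s\le t,\ \Delta\xi_s>\gep}h(s,\Delta\xi_s)\,\frac{g(H(s,\Delta\xi_s))}{g(\Delta\xi_s)} .
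\end{equation}

\begin{theorem}\label{t:1}
Let $\xi$ be in $(\cQ)$, assume \eqref{lin}, and fix the time interval $[0,T]$.
\begin{enumerate}
\item If $J^H_T<\infty$ a.s., then the limit \eqref{M} exists in probability, $M^H$ is a strictly positive local martingale, and the law of $\xi^H$ is absolutely continuous with respect to that of $\xi$.
\item If $J^H_T$ is bounded, then $M^H$ is a martingale, and under $\bbP^H:=M^H_T\cdot\bbP$ the process $\xi^H$ is an $(\cF_t)$-subordinator distributed as $\xi$ under $\bbP$.
\item Conversely, if some probability equivalent to $\bbP$ has this last property, then $J_T^H<\infty$ a.s. If $H$ is deterministic, the laws of $\xi^H$ and $\xi$ are equivalent when $J^H_T<\infty$ and singular otherwise.
\end{enumerate}
\end{theorem}

Now let $\omega:\R_+\to[0,1]$ be continuous, concave and non-decreasing, with $\omega(0)=0$. We call $H$ \emph{$\omega$-regular} if, for some constant $\kappa$,
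\[
\kappa^{-1}\le h\le\kappa,\qquad |h(s,x)-h(s,y)|\le\kappa\,\omega(|x-y|).
\]
The transformations of \cite{ryz} correspond to $\omega(x)=x^\alpha\wedge1$.

\begin{theorem}\label{t:2}
For an arbitrary driftless subordinator with $\nu\neq 0$, the following are equivalent:
\begin{enumerate}
\item $\xi^H$ is locally equivalent to $\xi$ for every predictable $\omega$-regular $H$;
\item the same holds for every deterministic, time-independent, $\omega$-regular $H$;
\item $\xi$ is in $(\cQ)$ and $\int\omega^2\,d\nu<\infty$.
\end{enumerate}
For $\omega(x)=x^\alpha\wedge1$, $\alpha\in\,]0,1]$, the integral is finite for every $\xi$ in $(\cQ)$.
\end{theorem}

Thus $(\cQ)$ is exactly the class on which the theorem of \cite{ryz} holds. For the gamma process, the H\"older condition can be weakened to $\int_0^1\omega(x)^2dx/x<\infty$ and no further. The linear case $\omega=0$ should be regarded as a form of the criterion of \cite{ls}.

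We turn to composition. For $\xi$ in $(\cQ)$, a function $v$ and Borel sets $F,B\subset\R$, we set
\[
\cD(v;F):=\iint_{F\times F}(v(y)-v(z))^2g(|y-z|)\,dy\,dz,\qquad
\|v\|^2:=\int v^2+\cD(v;\R),
\]
\[
\capa(B):=\inf\{\|v\|^2:\ v\ge1\text{ a.e. on }B\}.
\]
Let $I$ be an open interval. A measurable $v:I\to\R$ belongs to $\cW(I)$ if, for every compact interval $I_0\subset I$ and every $\gep>0$, there is a set $B$ with $\capa(B)<\gep$ and $\cD(v;I_0\setminus B)<\infty$. For an increasing homeomorphism $K$ we consider the following condition on $I$:
\begin{enumerate}
\item[(G)] $K$ and $K^{-1}$ are locally absolutely continuous on $I$ and $K(I)$, and
\[
\log K'\in\cW(I),\qquad \log (K^{-1})'\in\cW(K(I)).
\]
\end{enumerate}

A fixed starting point requires one more condition. Suppose that $\nu$ is infinite, and let $u$ be the density of $\int_0^\infty e^{-t}\,\bbP(\xi_t\in\cdot)\,dt$. We set
\[
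R_K(y):=\int_y^\infty\Big(\sqrt{K'(z)\,g(K(z)-K(y))}-\sqrt{g(z-y)}\Big)^2dz,
\]
\[
\capa_0(B):=\sup_\phi\frac{(\int\phi\, u)^2}{\iint_{y<z}u(y)\phi(y)\,u(z-y)\phi(z)\,dy\,dz},
\]
where $\phi\ge0$ is bounded and vanishes outside $B\subset\,]0,1[$. The condition is
\begin{enumerate}
\item[(O)] for every $\gep>0$ there is $B$ with $\capa_0(B)<\gep$ and $\int_{]0,1[\setminus B}R_K\,u<\infty$.
\end{enumerate}

\begin{theorem}\label{t:3}
Let $\xi$ be in $(\cQ)$ with $\nu$ infinite, let $K$ be any increasing homeomorphism of $\R_+$, and let $0<t_0<T$.
\begin{enumerate}
\item The laws of $K(\xi)$ and $\xi$ on $[t_0,T]$ are equivalent if and only if {\rm(G)} holds on $]0,\infty[$.
\item Assume {\rm(G)}. The laws on $[0,T]$ are equivalent if {\rm(O)} holds, and singular otherwise.
\item Assume {\rm(G)} and {\rm(O)}, and let $H(s,x):=K(\xi_{s-}+x)-K(\xi_{s-})$. Then \eqref{M} defines a positive martingale, and under $M^H_T\cdot\bbP$ the process $K(\xi)$ is distributed on $[0,T]$ as $\xi$ under $\bbP$.
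\end{enumerate}
\end{theorem}

For the gamma process, (G) holds for some maps with discontinuous or unbounded derivative, and fails for some $C^1$-diffeomorphisms; see subsection \ref{s:ex}.

\subsection{A parallel with the Cameron--Martin theorem}

For a Brownian motion shifted by $\int_0^\cdot a_s\,ds$, finiteness of $\int_0^Ta_s^2\,ds$ decides between equivalence and singularity when $a$ is deterministic. When $a$ is adapted, it still gives absolute continuity. In Theorem \ref{t:1} this role is played by $J^H_T$.

Theorem \ref{t:3} identifies a Cameron--Martin group for composition. For SLE welding measures, Fan \cite{fan} has shown that this group is the Weil--Petersson class, where $\log K'$ has finite energy for the kernel $|y-z|^{-2}$. For the gamma process the kernel is $|y-z|^{-1}$, and the jumps cause two further differences. Exceptional sets must be allowed, because the path avoids them. Moreover, failure of (G) does not imply singularity: if $K$ is the identity outside $[1,2]$, the path can jump over this interval.

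\section{A generalization of the formula of von Renesse--Yor--Zambotti}

We fix $T>0$ and denote by $N$ the jump measure of $\xi$, whose compensator is $ds\,\nu(dx)$. Let $\rho(s,x)\in\,]0,\infty[$ be predictable, with $\int_0^Tds\int_{x>\gep}\rho\,d\nu<\infty$ identically for all $\gep>0$. We set
\[
A_t:=\int_0^tds\int(\sqrt\rho-1)^2d\nu,\qquad
M^\gep_t:=e^{-\int_0^tds\int_{x>\gep}(\rho-1)d\nu}\prod_{s\le t,\ \Delta\xi_s>\gep}\rho(s,\Delta\xi_s).
\]
We write $A^\gep$ for $A$ with the inner integral restricted to $x>\gep$.

\begin{lemma}\label{l:gir}
\begin{enumerate}
\item If $A_T<\infty$ a.s., then $M^\gep_t\to M_t$ in probability, where $M$ is a strictly positive local martingale. It is a martingale if $A_T$ is bounded. Whenever it is a martingale, $N$ has compensator $\rho\,ds\,\nu(dx)$ under $M_T\cdot\bbP$.
\item If $N$ has compensator $\rho\,ds\,\nu(dx)$ under a probability $\bbQ$, then $A_T<\infty$ almost everywhere for $\bbP\wedge\bbQ$.
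\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be the integral of $\sqrt\rho-1$ against $N-ds\,\nu(dx)$. It is a locally square-integrable martingale with $\langle Y\rangle=A$ and jumps larger than $-1$. The purely discontinuous local martingale $L:=2Y+[Y]-A$ has jumps $\rho(s,\Delta\xi_s)-1$. Its Dol\'eans exponential is
\[
M:=\cE(L)=\cE(Y)^2e^{-A}>0 .
\]
Replacing $\rho$ by $1$ for $x\le\gep$ turns $Y$ into a process $Y^\gep$, and $M$ into $M^\gep$. We have $\langle Y-Y^\gep\rangle=A-A^\gep\to0$, and $\log\cE(Y)-Y$ is an absolutely convergent sum over the jumps. Hence $M^\gep_t\to M_t$ in probability.

If $A_T\le c$, then $\E(\cE(Y)_\tau^2)\le e^c\,\E(M_\tau)\le e^c$ for all stopping times $\tau\le T$. By Doob's inequality $\sup M\le\sup\cE(Y)^2$ is integrable, so $M$ is a martingale. The last assertion is Girsanov's theorem for random measures \cite[III.3.17]{js}.

(2) Define $Z$ as $M_T^\gep$ with $\rho$ replaced by $\rho^{1/2}$. Define $Z'$ as $M_T^\gep$ with $(\rho,\nu)$ replaced by $(\rho^{-1/2},\rho\,\nu)$. These are terminal values of positive local martingales starting at $1$, under $\bbP$ and $\bbQ$ respectively, and $ZZ'=\exp A^\gep_T$. By the Cauchy--Schwarz inequality, $\int\exp(A^\gep_T/2)\,d(\bbP\wedge\bbQ)\le1$. Now let $\gep\searrow0$.
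\end{proof}

From now on $\nu(dx)=g(x)\,dx$ with $0<g<\infty$. For an absolutely continuous increasing bijection $H$ of $\R_+$ with derivative $h>0$, we set
\[
\cR(H):=\int_0^\infty\big(\sqrt{h\,g(H)}-\sqrt g\big)^2dx,\qquad
\cJ(H):=\int_0^\infty\Big(\sqrt{xh/H}-1\Big)^2\nu([x,ex])\,\frac{dx}x .
\]
For a predictable family $H(s,\cdot)$ of such maps we take $\rho:=h\,g(H)/g$. Then $A_t=\int_0^t\cR(H(s,\cdot))\,ds$, and $M$ is given by \eqref{M}. The standing assumption on $\rho$ reads $\int_0^T\bar\nu(H(s,\gep))\,ds<\infty$, and it holds in all our applications. The next result uses neither \eqref{Q} nor \eqref{lin}.

\begin{prop}\label{p:H}
On the time interval $[0,T]$ the following hold.
\begin{enumerate}
\item If $A_T<\infty$ a.s., the law of $\xi^H$ is absolutely continuous with respect to that of $\xi$. If moreover $M$ is a martingale, then under $M_T\cdot\bbP$ the process $\xi^H$ is an $(\cF_t)$-subordinator with L\'evy measure $\nu$.
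\item If $\xi^H$ is such a subordinator under a probability $\bbQ$, then $A_T<\infty$ almost everywhere for $\bbP\wedge\bbQ$.
\item If $H$ is deterministic, satisfies \eqref{lin}, and $A_T=\infty$, the laws of $\xi^H$ and $\xi$ are singular.
\end{enumerate}
\end{prop}

\begin{proof}
By the change of variable $y=H(s,x)$, the measure $N$ has compensator $\rho\,ds\,\nu(dx)$ if and only if the jump measure of $\xi^H$ has compensator $ds\,\nu(dy)$. The latter means that this jump measure is Poisson relative to $(\cF_t)$, see \cite[II.4.8]{js}. Lemma \ref{l:gir} now gives (2) and the second assertion of (1).

Let $\tau_n:=\inf\{t:A_t\ge n\}$. Let $H^n(s,\cdot)$ be $H(s,\cdot)$ for $s\le\tau_n$ and the identity afterwards. By what we have just proved, the laws of $\xi^{H^n}$ and $\xi$ are equivalent. Since $\xi^{H^n}=\xi^H$ on $\{\tau_n>T\}$, whose probability tends to $1$, (1) follows.

For (3), work on the canonical space and let $\bbQ$ be the law of $\xi^{H^{-1}}$. By (2), $\bbP$ and $\bbQ$ are singular. The bijection $\xi\mapsto\xi^H$ of pure jump paths sends them to the laws of $\xi^H$ and $\xi$.
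\end{proof}

We pass to logarithmic coordinates, setting for $r,a\in\R$
\[
f(r):=\sqrt{e^rg(e^r)},\qquad \bar f(r):=\|f\|_{L^2[r,r+1]},\qquad d(a):=\|f(\cdot+a)-f\|_2 .
\]
Then $\bar f(r)^2=\nu([e^r,e^{r+1}])$ and $d(a)^2=\cR(x\mapsto e^ax)$.

\begin{lemma}\label{l:Q}
Condition \eqref{Q} holds if and only if $d(a)<\infty$ for all $a$. In this case $d(a)\le C(1+|a|)$, and $\nu([x,ex])=O(\log(1/x))$ as $x\to0$.
\end{lemma}

\begin{proof}
Since $f\in L^2(\R_+)$, condition \eqref{Q} means that $\int_0^{\log2}d(a)^2da<\infty$. The function $d$ is measurable, even and subadditive. If it is finite on a set of positive measure, then it is bounded near $0$ by Steinhaus' theorem, and so $d(a)\le C(1+|a|)$. This proves the equivalence. Finally $\sum_{n\in\mathbb Z}(\bar f(n+1)-\bar f(n))^2\le d(1)^2$, whence $\bar f(-n)^2=O(n)$.
\end{proof}

The next estimate reduces the Hellinger integral $\cR$ to the explicit quantity $\cJ$.

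\begin{lemma}\label{l:key}
Assume \eqref{Q}. There is $C=C(g,\kappa)$ such that $|\cR(H)^{1/2}-\cJ(H)^{1/2}|\le C$ whenever $\kappa^{-1}x\le H(x)\le\kappa x$ for all $x$. In particular $\cR(H)$ and $\cJ(H)$ are finite together.
\end{lemma}

\begin{proof}
Let $\Lambda(r):=\log H(e^r)$ and $l:=\log\kappa$. Then $|\Lambda^{-1}(r)-r|\le l$, and
\[
\cR(H)^{1/2}=\|\sqrt{\Lambda'}\,f\circ\Lambda-f\|_2,\qquad \cJ(H)^{1/2}=\|(\sqrt{\Lambda'}-1)\bar f\|_2 .
\]
The difference of the two functions inside the norms is $\sqrt{\Lambda'}\,(f\circ\Lambda-\bar f)+(\bar f-f)$. By a change of variable, its norm is at most $\|f-\bar f\circ\Lambda^{-1}\|_2+\|f-\bar f\|_2$. For $|b|\le l$, the triangle inequality in $L^2[b,b+1]$ gives
\[
(\bar f(r+b)-f(r))^2\le\int_{-l}^{l+1}(f(r+a)-f(r))^2da .
\]
The right-hand side does not depend on $b$, and its integral in $r$ is $\int_{-l}^{l+1}d(a)^2da<\infty$. This bounds both terms.
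\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:key}, $A_T\le2J^H_T+CT$ and $J^H_T\le 2A_T+CT$. It remains to apply Lemma \ref{l:gir} and Proposition \ref{p:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Fubini's theorem and the concavity of $\omega$ give
\begin{equation}\label{om}
e^{-2}\int\omega^2d\nu\le\int_0^\infty\omega(x)^2\,\nu([x,ex])\,\frac{dx}x\le\int\omega^2d\nu .
\end{equation}
With Lemma \ref{l:Q}, this proves the last assertion of the theorem. If $H$ is $\omega$-regular, then $|xh/H-1|\le\kappa^2\omega(x)$. So under (3) the variable $J^H_T$ is bounded, and (1) follows from Theorem \ref{t:1}. Clearly (1) implies (2).

Assume (2). Then $a\xi$ is locally equivalent to $\xi$ for all $a>0$. A Borel set is $\nu$-null exactly when $\xi$ has a.s. no jump with size in it. Hence $\nu$ is quasi-invariant under dilations, and therefore equivalent to Lebesgue measure. By Proposition \ref{p:H}(3) the function $d$ is finite everywhere, so $\xi$ is in $(\cQ)$.

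Now define $h_1,h_2$ by $h_1+ih_2:=1+i+\frac12\omega(x)x^{3i}$. For $0<y<x$, concavity gives
\[
|\omega(x)x^{3i}-\omega(y)y^{3i}|\le\omega(x-y)+\omega(y)\min\Big(2,\,3\,\frac{x-y}y\Big)\le4\,\omega(x-y).
\]
Thus the primitives $H_1,H_2$ are $\omega$-regular. An integration by parts gives $|\int_0^x\omega(y)y^{3i}dy|\le2x\omega(x)/\sqrt{10}$, whence
\[
|(xh_1-H_1)+i(xh_2-H_2)|\ge\tfrac16\,x\,\omega(x).
\]
Since $xh_j/H_j\in[1/3,3]$, we deduce from \eqref{om} that $\cJ(H_1)+\cJ(H_2)\ge c\int\omega^2d\nu$ for some $c>0$. The left-hand side is finite by Theorem \ref{t:1}(3).
\end{proof}

\begin{rem}\label{r:old}{\rm
For $\xi$ in $(\cL)$ we have $f-\sqrt{g_0}\,1_{\R_-}\in L^2$, because $(\sqrt a-\sqrt b)^2\le|a-b|$. So $\xi$ is in $(\cQ)$. If $H$ is $\omega$-regular, then $\bar\nu(\gep)-\bar\nu(H(s,\gep))\to g_0\log h(s,0)$ boundedly, and \eqref{M} becomes the density of \cite{ryz}.
}\end{rem}

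\begin{rem}{\rm
In Theorem \ref{t:1}(2), boundedness cannot be replaced by a.s. finiteness. Take a deterministic $H$ with $J^H_t<\infty$ for $t<T$ and $J^H_T=\infty$. Then $\E\sqrt{M^H_t}=e^{-A_t/2}\to0$ as $t\nearrow T$, so $M^H$ falls below $1/2$ before time $T$ a.s. If we switch to the identity at that moment, we obtain $J^H_T<\infty$ and $M^H_T\le1/2$.
}\end{rem}

\section{Quasi-invariance of $(\cQ)$-subordinators under composition}

In this section $\xi$ is in $(\cQ)$ and $\nu$ is infinite. For $t>0$ we have $\xi_t>0$ a.s., and the law of $\xi_t$ is quasi-invariant under dilations. It is therefore equivalent to Lebesgue measure on $]0,\infty[$. We denote by $X$ the canonical process, by $\bbP_y$ the law of $y+\xi$, and by $m$ Lebesgue measure on $\R$. We set $\bbP_\mu:=\int\bbP_y\,\mu(dy)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

Let $K$ be an increasing homeomorphism of $\R$ such that $K$ and $K^{-1}$ are locally absolutely continuous. Let $k$ be a version of $K'$ with values in $]0,\infty[$, and put $K_y(x):=K(y+x)-K(y)$, so that $R_K(y)=\cR(K_y)$. The closed range of $X$ is Lebesgue-null, and hence
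\[
K(X_t)=K(X_0)+\sum_{s\le t}K_{X_{s-}}(\Delta X_s).
\]
We can thus apply Proposition \ref{p:H} to $H(s,\cdot)=K_{X_{s-}}$. With $A^K_T:=\int_0^TR_K(X_s)\,ds$, we obtain for the laws on $[0,T]$ and for any initial laws $\mu,\mu'$
\begin{gather}
A^K_T<\infty\quad\bbP_y\text{-a.s.}\quad\Longrightarrow\quad K_*\bbP_y\ll\bbP_{K(y)},\label{ac}\\
A^K_T<\infty\quad\text{a.e. for }\ \bbP_\mu\wedge (K^{-1})_*\bbP_{\mu'} .\label{nec}
\end{gather}

We take $K$ independent of time. Time dependence is allowed in \cite[Corollary 3.1]{ryz}, but it must be excluded there too: for instance $(1+t\wedge1)\,\xi_t$ has a non-zero continuous part, so its law is singular to that of $\xi$.

\subsection{The class $\cW$}

The capacity is subadditive and dominates $m$. The capacity of an interval tends to $0$ with its length, as one sees by testing with its indicator. In the definition of $\capa(B)$ we may use only functions $w$ with $1_B\le w\le1$.

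We call a function \emph{quasi-bounded} on $I$ if, for every compact interval $I_0\subset I$, it is bounded on $I_0\setminus B$ for sets $B$ of arbitrarily small capacity. We define \emph{quasi-integrable} in the same way.

\begin{lemma}\label{l:qb}
Suppose that $v$ satisfies the definition of $\cW(I)$ with $(v(y)-v(z))^2$ replaced by $(v(y)-v(z))^2\wedge1$. Then $v$ is quasi-bounded on $I$, and consequently $v\in\cW(I)$.
\end{lemma}

\begin{proof}
Take compact intervals $I_0\subset I_1\subset I$ and a Lipschitz function $\chi$ with $1_{I_0}\le\chi\le1_{I_1}$. Choose $B$ and $w$ such that $1_B\le w\le1$, $\|w\|^2<\gep$, and the truncated energy of $v$ on $I_1\setminus B$ is finite. Let $v_n:=\min(\chi,(|v|-n)^+)$, extended by $0$ outside $I_1$. Then
\[
(v_n(y)-v_n(z))^2\le(\chi(y)-\chi(z))^2+1_{\{y,z\in I_1\}}\big((v(y)-v(z))^2\wedge1\big).
\]
By dominated convergence, $\int v_n^2+\cD(v_n;B^c)\to0$. Since $w=1$ on $B$, for large $n$ we have
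\[
\|\max(w,v_n)\|^2\le\|w\|^2+\int v_n^2+\cD(v_n;B^c)<\gep .
\]
Hence $B\cup\{y\in I_0:|v(y)|\ge n+1\}$ has capacity less than $\gep$.
\end{proof}

It follows that if $v$ belongs to $\cW$ on two adjacent open intervals, then it does so on the interval obtained by adding their common endpoint. Indeed, we can discard a small neighbourhood of that point, and $g$ is integrable away from $0$.

\begin{lemma}\label{l:star}
For every bounded $B$ with $\capa(B)<\gep$ there is a bounded set $B^*\supset B$ with $\capa(B^*)\le C\gep$ such that
\[
m(B\cap I')\le\tfrac12m(I')\quad\text{for every interval }I'\not\subset B^*,
\]
\[
\int_{\R\setminus B^*}dy\int_Bg(|y-z|)\,dz<\infty .
\]
\end{lemma}

\begin{proof}
Take $w$ with $1_B\le w\le1$ and $\|w\|^2<\gep$. Let $w^*$ be its uncentred Hardy--Littlewood maximal function, and let $B^*:=\{\max(w,w^*)>1/2\}$. We have $|w^*(\cdot+x)-w^*|\le(w(\cdot+x)-w)^*$. The maximal inequality in $L^2$ therefore gives $\|w^*\|\le C\|w\|$, and so $\capa(B^*)\le C\gep$. The first property is immediate, and the double integral is at most $4\cD(w;\R)$. Both properties survive if we intersect $B^*$ with a large bounded neighbourhood of $B$.
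\end{proof}

\subsection{Capacities and additive functionals}

Let $\bfe$ be an independent exponential time of mean $1$, and set
\[
U\phi(y):=\E_y\int_0^\bfe\phi(X_s)\,ds=\int_0^\infty u(x)\,\phi(y+x)\,dx .
\]
Let $\mu$ be $m$ or $\delta_0$, and let $u_\mu$ be $1$ or $u$ respectively, so that $\mu(U\phi)=\int\phi\,u_\mu$. For a bounded Borel set $B$ we define
\[
\pi_\mu(B):=\bbP_\mu\Big(\int_0^\bfe1_B(X_s)\,ds>0\Big),\qquad
C_\mu(B):=\sup_\phi\frac{(\int\phi\,u_\mu)^2}{\int\phi\,U\phi\;u_\mu},
\]
where $\phi\ge0$ is bounded and vanishes outside $B$. Thus $C_{\delta_0}=\capa_0$. We have $\pi_m(B)<\infty$: by the strong Markov property, it is at most a constant times the expected time spent in a bounded neighbourhood of $\bar B$ before $\bfe$.

\begin{lemma}\label{l:pot}
We have $\frac12C_\mu\le\pi_\mu\le C_\mu$. Moreover, let $V\ge0$ have bounded support. Then $\int_0^\bfe V(X_s)\,ds<\infty$ $\bbP_\mu$-a.e. if and only if, for every $\gep>0$, there is $B$ with $C_\mu(B)<\gep$ and $\int_{B^c}Vu_\mu<\infty$.
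\end{lemma}

\begin{proof}
Write $Z_V:=\int_0^\bfe V(X_s)\,ds$. We have $\E_\mu Z_\phi=\int\phi\,u_\mu$ and $\E_\mu Z_\phi^2=2\int\phi\,U\phi\,u_\mu$. So $C_\mu\le2\pi_\mu$ by the Cauchy--Schwarz inequality.

Let $q_\lambda(y):=\E_y(1-e^{-\lambda Z_V})$ and $\phi_\lambda:=\lambda V(1-q_\lambda)$. When $Z_V$ is finite,
\[
1-e^{-\lambda Z_V}=\int_0^\bfe\lambda V(X_s)\,e^{-\lambda\int_s^\bfe V(X_r)dr}ds .
\]
By the Markov property, $q_\lambda(y)=U\phi_\lambda(y)$ whenever $Z_V<\infty$ $\bbP_y$-a.s. Take $V=1_B$. As $U\phi_\lambda\le1$, we get $\mu(q_\lambda)=\int\phi_\lambda u_\mu\le C_\mu(B)$. Letting $\lambda\to\infty$ yields $\pi_\mu(B)\le C_\mu(B)$.

Now let $V$ be general. If $\int_{B^c}Vu_\mu<\infty$, then $\bbP_\mu(Z_V=\infty)\le\pi_\mu(B)$. This proves sufficiency. Conversely, assume that $Z_V<\infty$ a.e. Then $\mu(q_\lambda)\to0$ as $\lambda\to0$, by dominated convergence. For $B:=\{V>0,\ q_\lambda>1/2\}$ we have
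\[
\lambda\int_{B^c}Vu_\mu\le2\int\phi_\lambda u_\mu=2\mu(q_\lambda)<\infty.
\]
The process $1_{\{s<\bfe\}}\,q_\lambda(X_s)$ is a supermartingale. Sample it at an independent i.i.d. sequence of exponential times; such a sequence a.s. meets any given set of positive measure. The maximal inequality then gives $\pi_\mu(B)\le2\mu(q_\lambda)$, which tends to $0$.
\end{proof}

We now regularize the L\'evy density. Set
\[
\tilde f(r):=\frac18\int e^{-|a|/4}f(r+a)\,da,\qquad \tilde g(x):=\frac{\tilde f(\log x)^2}x .
\]
By Lemma \ref{l:Q} and Minkowski's inequality, $\|\sqrt{\tilde g}-\sqrt g\|_2=\|\tilde f-f\|_2<\infty$. Hence $\tilde g$ defines a subordinator in $(\cQ)$, which is locally equivalent to $\xi$ by Lemma \ref{l:gir}. Passing from $g$ to $\tilde g$ changes $R_K^{1/2}$ by a bounded amount. Each of $g,\tilde g$ is at most twice the other plus an integrable function. So the two capacities are comparable and, by Lemma \ref{l:qb}, the classes $\cW(I)$ coincide.

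Consequently, in proving Propositions \ref{p:nec} and \ref{p:suf} below we may replace $g$ by $\tilde g$. As $\tilde f(r+a)\le e^{|a|/4}\tilde f(r)$, we may assume that
\begin{equation}\label{reg}
(x'/x)^{1/2}\le g(x)/g(x')\le(x'/x)^{3/2},\qquad 0<x\le x'.
\end{equation}

\begin{lemma}\label{l:four}
Assume \eqref{reg}, and let $B$ be a bounded Borel set.
\begin{enumerate}
\item $\capa(B)\asymp C_m(B)$.
\item If $k(y)\ge c$ and $|K(z)-K(y)|\ge c|z-y|$ for all $y,z\in B$, then $\capa(B)\le C\capa(K(B))$, where $C$ depends only on $c>0$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(\theta):=\int(1-e^{i\theta x})g(x)\,dx$. Split the integral at $x=1/|\theta|$, and use \eqref{reg} on the first part and the second mean value theorem on the other. This gives
\[
|\im\psi(\theta)|\le4\,g(1/|\theta|)/|\theta|\le C\re\psi(\theta),
\]
where the last inequality comes from the range $1\le|\theta|x\le2$. Hence $|1+\psi|\asymp1+\re\psi$, and Plancherel's formula yields
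\begin{equation}\label{pl}
\|v\|^2\asymp\int|\hat v|^2(1+\re\psi),\qquad
\int\phi\,U\phi\asymp\int\frac{|\hat\phi|^2}{1+\re\psi}\asymp\|U\phi\|^2 .
\end{equation}

(1) If $v\ge1$ a.e. on $B$, then $\int\phi\le\int\phi\,v\le C\|v\|(\int\phi\,U\phi)^{1/2}$ for every admissible $\phi$. So $C_m(B)\le C\capa(B)$. Conversely, take $V=1_B$ in the previous proof. Then
\[
\|q_\lambda\|^2\le C\int\phi_\lambda q_\lambda\le C\int\phi_\lambda=C\int q_\lambda\le C\pi_m(B).
\]
As $\lambda\to\infty$, $q_\lambda$ increases to a function $q$. We have $q=1$ a.e. on $B$, since $\lambda\int_B(1-q_\lambda)\le\pi_m(B)$. By Fatou's lemma, $\capa(B)\le\|q\|^2\le C\pi_m(B)\le C\,C_m(B)$.

(2) The symmetric L\'evy process with L\'evy density $g(|x|)$ has unimodal marginals, because $g$ is decreasing \cite[\S54]{sato}. Its $1$-potential density is therefore $G(|x|)$ with $G$ non-increasing, and its Fourier transform is $(1+2\re\psi)^{-1}$. By \eqref{reg}, $\re\psi(\theta/c)\asymp\re\psi(\theta)$.

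Given $\phi$ admissible for $B$, the function $\phi_K:=(\phi/k)\circ K^{-1}$ is admissible for $K(B)$ and has the same integral. By \eqref{pl},
\begin{align*}
\int\phi_K\,U\phi_K&\asymp\iint G(|K(z)-K(y)|)\,\phi(y)\phi(z)\,dy\,dz\\
&\le\iint G(c|z-y|)\,\phi(y)\phi(z)\,dy\,dz\asymp\int\phi\,U\phi .
\end{align*}
Thus $C_m(B)\le C\,C_m(K(B))$, and we conclude by (1).
\end{proof}

By Lemmas \ref{l:pot} and \ref{l:four}, a function $V\ge0$ is quasi-integrable on $I$ if and only if
\begin{equation}\label{qi}
\int_0^r(V1_{I_0})(X_s)\,ds<\infty\quad\bbP_m\text{-a.e., for all $r>0$ and all compact $I_0\subset I$.}
\end{equation}

\subsection{The necessary condition}

We fix $t>0$ and denote by $\Omega_I$ the set of paths on $[0,t]$ with values in the open interval $I$.

\begin{prop}\label{p:nec}
Let $K$ be any increasing homeomorphism of $\R$. If $K$ maps $1_{\Omega_I}\bbP_m$ to a measure equivalent to $1_{\Omega_{K(I)}}\bbP_m$, then {\rm(G)} holds on $I$.
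\end{prop}

\begin{proof}
Looking at $X_0$, we see that $K$ and $K^{-1}$ preserve Lebesgue-null subsets of $I$ and $K(I)$. So they are locally absolutely continuous there. After changing $K$ outside $I$, we may assume that this holds on $\R$. By symmetry it is enough to show that $\ell:=\log k$ belongs to $\cW(I)$.

We first prove that $R_K$ is quasi-integrable on $I$. By \eqref{nec}, with initial laws equivalent to $m$, we have $A^K_t<\infty$ $\bbP_m$-a.e. on $\Omega_I$. Now use the Markov property, the invariance of $m$, and the fact that from any point of $I$ the path stays in $I$ for a time $t$ with positive probability. It follows that, $\bbP_m$-a.e., $\int_r^{r'}R_K(X_s)\,ds<\infty$ for all rationals $r<r'\le r+t$ with $X_r,X_{r'}\in I$.

Let $I_0\subset I$ be compact, let $V:=R_K1_{I_0}$, and take $0<\delta<\operatorname{dist}(I_0,I^c)$. Let $X'$ be $X$ with its jumps larger than $\delta$ removed. On bounded time intervals, its law is absolutely continuous with respect to $\bbP_m$. Every time has a neighbourhood on which $X'$ either avoids $I_0$ or stays in $I$. By compactness, $\int_0^rV(X'_s)\,ds<\infty$ a.e. for all $r$. The process $X-X'$ is independent of $X'$ and takes finitely many values on $[0,r]$. Since $m$ is translation invariant, \eqref{qi} follows.

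Next we reverse time. The map $X\mapsto(-X_{(t-s)-})_{s\le t}$ preserves $\bbP_m$. So $\check K(x):=-K(-x)$ satisfies the hypothesis on $-I$, and $z\mapsto R_{\check K}(-z)$ is also quasi-integrable on $I$. For $y<z$ put
\[
\rho:=k(z)\,\frac{g(K(z)-K(y))}{g(z-y)},\qquad \check\rho:=k(y)\,\frac{g(K(z)-K(y))}{g(z-y)} .
\]
Then
\[
R_K(y)=\int_y^\infty(\sqrt\rho-1)^2g(z-y)\,dz,\qquad
R_{\check K}(-z)=\int_{-\infty}^z(\sqrt{\check\rho}-1)^2g(z-y)\,dy .
\]
The point is that $\log\rho-\log\check\rho=\ell(z)-\ell(y)$. Therefore
\[
(\ell(z)-\ell(y))^2\wedge1\le C\big((\sqrt\rho-1)^2+(\sqrt{\check\rho}-1)^2\big).
\]
So the truncated energy of $\ell$ is finite on every set on which both $R_K$ and $R_{\check K}(-\,\cdot)$ are integrable. We conclude by Lemma \ref{l:qb}.
\end{proof}

\subsection{The sufficient condition}

\begin{prop}\label{p:suf}
Assume {\rm(G)} on $\R$. For a.e. $y$ and all $T$, we have $A^K_T<\infty$ $\bbP_y$-a.s., and the laws $K_*\bbP_y$ and $\bbP_{K(y)}$ are equivalent on $[0,T]$.
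\end{prop}

\begin{proof}
Condition (G) is symmetric in $K$ and $K^{-1}$. By \eqref{qi} and \eqref{ac}, it is thus enough to show that $R_K$ is quasi-integrable on $\R$. Fix a compact interval $I_0$, and set $I_1:=I_0+[0,1]$ and $\ell:=\log k$.

\smallskip\noindent{\it Step 1: a lower bound on $K$.} By Lemma \ref{l:qb} there are $B\subset I_1$, of arbitrarily small capacity, and $c>0$ such that $k\ge2c$ on $I_1\setminus B$. By Lemma \ref{l:star},
\begin{equation}\label{colip}
k(y)\ge c,\quad|K(z)-K(y)|\ge c|z-y|,\qquad y\in I_1\setminus B^*,\ z\in I_1 .
\end{equation}

\smallskip\noindent{\it Step 2: $K$ preserves small capacities.} For $E\subset I_1$, \eqref{colip} and Lemma \ref{l:four} give
\[
\capa(E)\le\capa(B^*)+C_B\capa(K(E)).
\]
The same argument applies to $K^{-1}$. Hence, for $E_n\subset I_1$,
\begin{equation}\label{transp}
\capa(E_n)\to0\quad\Longleftrightarrow\quad\capa(K(E_n))\to0 .
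\end{equation}

\smallskip\noindent{\it Step 3: the good sets.} Choose $B_n\subset I_1$ with $\capa(B_n)\to0$ such that $\ell$ is bounded on $I_1\setminus B_n$ and $\cD(\ell;I_1\setminus B_n)<\infty$. Apply Step 1 to both $K$ and $K^{-1}$, and use \eqref{transp}. We find sets $B'_n$ with $\capa(B_n')\to0$ and constants $\kappa_n$ such that
\begin{equation}\label{bilip}
\kappa_n^{-1}\le\bar k_y(x):=K_y(x)/x\le\kappa_n,\qquad y\in I_0\setminus B'_n,\ 0<x\le1 .
\end{equation}
Set
\[
F_n:=I_0\setminus\Big(B_n^*\cup B_n'\cup K^{-1}\big(K(B_n)^*\big)\Big).
\]
By Lemma \ref{l:star} and \eqref{transp}, $\capa(I_0\setminus F_n)\to0$. It remains to show that $R_K$ is integrable on $F_n$. From here on, constants may depend on $n$.

\smallskip\noindent{\it Step 4: the estimate of $R_K$.} Let $y\in F_n$. Replace $K_y(x)$ by $xK_y(1)$ for $x>1$. This changes $\cR(K_y)$ by at most $\bar\nu(1)+\bar\nu(K_y(1))$, which is bounded on $I_0$. By \eqref{bilip}, Lemma \ref{l:key} applies to the new map. Since $\nu([x,ex])\le 2xg(x)$, we obtain
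\[
R_K(y)\le C+C\int_0^1\Big(\sqrt{k(y+x)}-\sqrt{\bar k_y(x)}\Big)^2g(x)\,dx .
\]
The function $a\mapsto(\sqrt a-\sqrt{k(y)})^2$ is convex, so
\[
\Big(\sqrt{\bar k_y(x)}-\sqrt{k(y)}\Big)^2\le\frac1x\int_0^x\big(\sqrt{k(y+x')}-\sqrt{k(y)}\big)^2dx' .
\]
Moreover $\int_{x'}^\infty g(x)\,dx/x\le2g(x')$ by \eqref{reg}. By Fubini's theorem,
\[
R_K(y)\le C+C\int_y^{y+1}\big(\sqrt{k(z)}-\sqrt{k(y)}\big)^2g(z-y)\,dz .
\]
For $z\notin B_n$ the square is at most $C(\ell(z)-\ell(y))^2$. For $z\in B_n$ it is at most $C+k(z)$. Also $g(z-y)\le Cg(K(z)-K(y))$, by \eqref{bilip} and \eqref{reg}. With the change of variable $z'=K(z)$ we arrive at
\begin{align*}
R_K(y)\le C&+C\int_{I_1\setminus B_n}(\ell(z)-\ell(y))^2g(|z-y|)\,dz\\
&+C\int_{B_n}g(|z-y|)\,dz+C\int_{K(B_n)}g(|z'-K(y)|)\,dz' .
\end{align*}
We integrate over $y\in F_n$. The first integral gives at most $\cD(\ell;I_1\setminus B_n)$. The second gives a finite amount by Lemma \ref{l:star}. So does the third, after the change of variable $y'=K(y)$, because $k$ is bounded below on $F_n$ and $K(F_n)$ is disjoint from $K(B_n)^*$.
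\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
We return to the original density $g$, and extend $K$ by the identity on $\R_-$. By the observation following Lemma \ref{l:qb}, (G) on $]0,\infty[$ is equivalent to (G) on $\R$.

(1) The law of $\xi$ on $[t_0,T]$, shifted in time, is equivalent to $1_{\Omega_{]0,\infty[}}\bbP_m$ with $t=T-t_0$. So (1) follows from Propositions \ref{p:nec} and \ref{p:suf}.

(2) By Proposition \ref{p:suf}, $\int_r^{r'}R_K(\xi_s)\,ds<\infty$ a.s. for all $0<r<r'$. By Blumenthal's law, $\bbP_0(A^K_T<\infty)$ is then $0$ or $1$, independently of $T$. By Lemma \ref{l:pot} it is $1$ exactly when (O) holds. If it is $0$, the laws are singular by \eqref{nec}.

If it is $1$, then $K_*\bbP_0\ll\bbP_0$ by \eqref{ac}. Applying \eqref{nec} to $K^{-1}$, we get $\bbP_0(A_T^{K^{-1}}<\infty)>0$. The same zero-one law shows that this probability is $1$. Hence $(K^{-1})_*\bbP_0\ll\bbP_0$, and the laws are equivalent.

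(3) By Proposition \ref{p:H} we need only show that $\E(M^H_T)=1$. Let $\tau_n$ and $H^n$ be as in the proof of that proposition. Under $M^H_{T\wedge\tau_n}\cdot\bbP$, the process $\xi^{H^n}$ has law $\bbP_0$. Since $K^{-1}(\xi^{H^n})=\xi$ on $[0,\tau_n]$, the event $\{\tau_n>T\}$ coincides with $\{A^K_T(K^{-1}(\xi^{H^n}))<n\}$. Therefore
\[
\E\big(M^H_T\,1_{\{\tau_n>T\}}\big)=(K^{-1})_*\bbP_0\,(A^K_T<n),
\]
and this tends to $1$ by (2).
\end{proof}

\begin{rem}{\rm
If $\nu$ is finite, then $R_K$ is bounded. In that case $K(\xi)$ is locally equivalent to $\xi$ if and only if $K$ and $K^{-1}$ are locally absolutely continuous.
}\end{rem}

\subsection{The case of the gamma process}\label{s:ex}

For the gamma process, and for the class $(\cL)$ with $g_0>0$, one may replace $g(x)$ by $x^{-1}1_{\{x<1\}}$ in the definition of $\cW$. Then $\|v\|^2\asymp\int|\hat v(\theta)|^2\log(2+|\theta|)\,d\theta$. For the gamma process, moreover, $u(x)\asymp x^{-1}\log^{-2}(e/x)$ on $]0,1[$. We give three examples.

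\smallskip\noindent(a) {\it Bi-Lipschitz maps.} These change $\cD$ and $\capa$ by bounded factors, so for them (G) reduces to $K'\in\cW$. This holds if $K'$ has bounded variation, or belongs to $H^s_{\rm loc}$ for some $s>0$.

\smallskip\noindent(b) {\it $C^1$-diffeomorphisms.} Let $K'(y)=1+\sum_{n\ge1}a_n\cos(2^ny)$ with $\sum|a_n|<1$. Then (G) holds if and only if $\sum na_n^2<\infty$. Indeed, with $\delta_x(y):=K'(y+x)-K'(y)$,
\[
\int_0^1\frac{dx}x\int_{2\pi}^{4\pi}\delta_x(y)^2dy\asymp\sum na_n^2 .
\]
The $L^4$ and $L^2$ norms of a lacunary series over a period are comparable \cite[V.8.20]{zyg}. So deleting a set of small enough measure removes at most half of the inner integral, uniformly in $x$. As $m\le\capa$, the claim follows.

\smallskip\noindent(c) {\it The origin.} Suppose that $K'$ is positive near $0$ and has there a modulus of continuity $\omega$ with $\int_0^1\omega^2dx/x<\infty$. Then $R_K$ is bounded near $0$ by Lemma \ref{l:key}, so (O) follows from (G). In general it does not. The map $K(x)=x^p$, with $p>0$ and $p\ne1$, satisfies (G), but $R_K(y)\ge c\log(1/y)-C$, because $xk(y+x)/K_y(x)\to p$ as $x/y\to\infty$. Since $\bbP(\gamma_s\le e^{-1/s})\to e^{-1}$ as $s\to0$, with positive probability this event occurs for infinitely many $s=2^{-n}$. Then $A^K_T=\infty$. Thus $\gamma^p$ and $\gamma$ are equivalent on $[t_0,T]$ and singular on $[0,T]$.

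\section{Quasi-invariance of the Dirichlet processes}\label{s:dir}

Here (G) and (O) refer to the gamma process, and $D$ is the Dirichlet process over $[0,T]$. A homeomorphism of $[0,1]$ is extended to $\R$ by the identity. The Dirichlet process on the circle is $S+D$ modulo $1$, where $S$ is uniform on $[0,1]$ and independent of $D$. Von Renesse and Sturm \cite{vrs} construct their entropic measure from it.

\begin{theorem}\label{t:dir}
\begin{enumerate}
\item Let $K$ be an increasing homeomorphism of $[0,1]$. The laws of $K(D)$ and $D$ are equivalent if and only if {\rm(G)} holds on $]0,1[$ and both $K$ and $\tilde K(x):=1-K(1-x)$ satisfy {\rm(O)}.
\item An orientation-preserving homeomorphism of the circle leaves the Dirichlet process on the circle quasi-invariant if and only if its lift $K$ satisfies {\rm(G)} on $\R$.
\end{enumerate}
In particular, these two groups do not depend on $T$.
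\end{theorem}

\begin{proof}
Let $t:=T/2$, and let $\Pi_{y,z}$ be the law of the gamma bridge from $y$ to $z$ in time $t$. The variable $D_t$ has a positive density on $]0,1[$. Given $D_t=z$, the two halves of $D$ are independent, with laws $\Pi_{0,z}$ and $\Pi_{z,1}$. We write $\sim$ for equivalence.

(1) Assume the conditions. Then $K$ and $\tilde K$ satisfy (G) on $\R$. We apply Theorem \ref{t:3} and disintegrate with respect to $X_t$. This gives $K_*\Pi_{0,z}\sim\Pi_{0,K(z)}$ for a.e. $z$. The same statement for $\tilde K$ gives, by time reversal, $K_*\Pi_{z,1}\sim\Pi_{K(z),1}$ for a.e. $z\in\,]0,1[$. Since $K$ preserves the class of the law of $D_t$, the laws of $K(D)$ and $D$ are equivalent.

Conversely, assume this equivalence. The law of $D$ on $[T/3,2T/3]$ is equivalent to $1_{\Omega_{]0,1[}}\bbP_m$ on a time interval of length $T/3$. So (G) holds by Proposition \ref{p:nec}. The law of $D$ on $[0,t]$ is equivalent to the restriction of $\bbP_0$ to $\{X_t<1\}$. So $K(\gamma)$ and $\gamma$ are not singular on $[0,t]$, and (O) holds by Theorem \ref{t:3}(2). Time reversal gives (O) for $\tilde K$.

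(2) Let $\bbQ$ be the $\sigma$-finite law of $y+D$, with $y$ distributed according to $m$. A path on the circle determines its lift up to an integer, so quasi-invariance means that $K_*\bbQ\sim\bbQ$. Under $\bbQ$, the law of $(X_0,X_t)$ is equivalent to Lebesgue measure on $\{0<z-y<1\}$. Given $(X_0,X_t)=(y,z)$, the two halves are independent, with laws $\Pi_{y,z}$ and $\Pi_{z,y+1}$.

Under (G), Proposition \ref{p:suf} gives $K_*\Pi_{y,z}\sim\Pi_{K(y),K(z)}$ for a.e. $y<z$. Since $K(y+1)=K(y)+1$, we obtain $K_*\bbQ\sim\bbQ$. Conversely, on $[0,t]$ the measure $\bbQ$ is equivalent to the restriction of $\bbP_m$ to $\{X_t-X_0<1\}$. So Proposition \ref{p:nec} applies on each interval $]n,n+1[$, and (G) on $\R$ follows.
\end{proof}

\section{Stochastic differential equations driven by $(\cQ)$-subordinators}\label{s:sde}

Let $\sigma:\R_+\times\R_+\to\,]0,\infty[$ be measurable, with $\sigma$ and $1/\sigma$ bounded. We consider
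\begin{equation}\label{sde}
dX_t=\sigma(t,X_{t-})\,d\xi_t,\qquad X_0=0 .
\end{equation}
This equation was treated in \cite{ryz} for the class $(\cL)$ and Lipschitz coefficients. It was treated in \cite{bgss} for the gamma process and time-independent measurable coefficients of linear growth.

\begin{theorem}
For $\xi$ in $(\cQ)$, equation \eqref{sde} has a weak solution on $[0,T]$, unique in law. Its law is that of $\xi$ under $M^H_T\cdot\bbP$, where $H(s,x):=x/\sigma(s,\xi_{s-})$.
\end{theorem}

\begin{proof}
For maps that are linear in $x$ we have $J^H=0$, so Theorem \ref{t:1}(2) applies. Under $\bbP^H$, the process $\xi$ solves \eqref{sde} driven by $\xi^H$.

Now let $(X,\xi)$ be any solution, on any filtered space. Then $X=\xi^{\tilde H}$ with $\tilde H(s,x):=\sigma(s,X_{s-})\,x$. So $X$ has law $\bbP_0$ under $M_T^{\tilde H}\cdot\bbP$. Since $\Delta\xi_s=\Delta X_s/\sigma(s,X_{s-})$, formula \eqref{M} shows that $M^{\tilde H}_T=\Phi(X)$. Here $\Phi$ is the limit in $\bbP_0$-probability of functionals that depend only on $\sigma$ and $g$. Hence the law of $X$ is $\Phi^{-1}\cdot\bbP_0$, which does not depend on the solution.
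\end{proof}

\begin{thebibliography}{99}

\bibitem{bdk} S. Baguley, L. D\"oring, A. Kyprianou (2020), {\it General path integrals and stable SDEs}, arXiv:2012.07406.

\bibitem{bgss} D. Belomestny, S. Gugushvili, M. Schauer, P. Spreij (2021), {\it Weak solutions to gamma-driven stochastic differential equations}, arXiv:2108.11891.

\bibitem{bpp} I. Benjamini, R. Pemantle, Y. Peres (1995), {\it Martin capacity for Markov chains}, Ann. Probab. {\bf 23}, 1332--1346.

\bibitem{cftyz} Z.-Q. Chen, P.J. Fitzsimmons, M. Takeda, J. Ying, T.-S. Zhang (2004), {\it Absolute continuity of symmetric Markov processes}, Ann. Probab. {\bf 32}, 2067--2098.

\bibitem{fan} S. Fan (2026), {\it Cameron--Martin theorem for SLE welding measures}, arXiv:2611.24875.

\bibitem{fitz} P.J. Fitzsimmons (1997), {\it Absolute continuity of symmetric diffusions}, Ann. Probab. {\bf 25}, 230--258.

\bibitem{fot} M. Fukushima, Y. Oshima, M. Takeda (2011), {\it Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter.

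\bibitem{il} H.O. Ibraheem, E. Lytvynov (2018), {\it Quasi-invariance of completely random measures}, Methods Funct. Anal. Topology {\bf 24}, 207--239.

\bibitem{js} J. Jacod, A.N. Shiryaev (2003), {\it Limit theorems for stochastic processes}, 2nd ed., Springer.

\bibitem{kin} J. Kinnunen (1997), {\it The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. {\bf 100}, 117--124.

\bibitem{ls} M.A. Lifshits, E.Yu. Shmileva (2001), {\it Poisson measures quasi-invariant with respect to multiplicative transformations}, Teor. Veroyatnost. i Primenen. {\bf 46}, 697--712.

\bibitem{vrs} M.-K. von Renesse, K.-T. Sturm (2009), {\it Entropic measure and Wasserstein diffusion}, Ann. Probab. {\bf 37}, 1114--1191.

\bibitem{ryz} M.-K. von Renesse, M. Yor, L. Zambotti (2007), {\it Quasi-invariance properties of a class of subordinators}, arXiv:0706.3010.

\bibitem{sato} K. Sato (1999), {\it L\'evy processes and infinitely divisible distributions}, Cambridge University Press.

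\bibitem{smo} N.V. Smorodina (2005), {\it The multiple stochastic integrals and ``nonpoissonian'' transformations of the gamma measure}, Zap. Nauchn. Sem. POMI {\bf 328}, 191--220.

\bibitem{tvy} N. Tsilevich, A. Vershik, M. Yor (2001), {\it An infinite-dimensional analogue of the Lebesgue measure and distinguished properties of the gamma process}, J. Funct. Anal. {\bf 185}, 274--296.

\bibitem{zyg} A. Zygmund (1959), {\it Trigonometric series}, Vol. I, 2nd ed., Cambridge University Press.

\end{thebibliography}
\end{document}
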